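# The Voronoi diagram of rotating rays has quadratic complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known bounds on the worst-case complexity of the Voronoi diagram of $n$ rays under the counterclockwise angular distance were $\Omega(n^2)$ and $O(n^{2+\varepsilon})$. We prove that it is $\Theta(n^2)$, and we construct the diagram in optimal $O(n^2)$ expected time. This answers two questions of Alegría et al. We also show that the restriction of the diagram to a line has worst-case complexity $\Theta(n\alpha(n))$, where $\alpha$ is the inverse Ackermann function.

## 1. Introduction

Identify the plane with $\mathbb C$. A *site* $a$ is a ray $r_a$ with apex $p_a$, unit direction $u_a$ and supporting line $\ell_a$. Its angular distance function is
$$d_a(x)=\arg\frac{x-p_a}{u_a}\in[0,2\pi),\qquad d_a(p_a)=0 .$$
Let $S$ be a set of $n$ sites. The *region* of $a\in S$ consists of the points, off the rays, where $d_a<d_b$ for all $b\ne a$. The resulting subdivision $V(S)$, whose edges include the rays, is the *rotating rays Voronoi diagram*.

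The *Brocard angle* of the plane is $\sup_x\min_a d_a(x)$. It is the least common aperture with which floodlights aligned with the rays illuminate the plane.

**Previous results.** The diagram was introduced by Alegría, Mantas, Papadopoulou, Savić, Schrezenmaier, Seara and Suderland [1]. The full paper [2] gives a linear-time algorithm for convex polygons, which is optimal. For general rays it proves the following.

- The worst-case complexity of $V(S)$ is $\Omega(n^2)$ and $O(n^{2+\varepsilon})$. The upper bound comes from Sharir's theorem on lower envelopes [6].
- The diagram and the Brocard angle can be computed in $O(n^{2+\varepsilon})$ time.
- The restriction of $V(S)$ to a line has complexity $O(n2^{\alpha(n)})$.

The authors ask whether the worst-case complexity is $\Theta(n^2)$, and whether the diagram can be constructed faster. I know of no later improvement of these bounds.

**New results.**

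**Theorem 1.** For every set $S$ of $n$ distinct rays, $V(S)$ has $O(n^2)$ vertices, edges and faces. Hence the worst-case complexity is $\Theta(n^2)$.

**Theorem 2.** For $n$ rays in general position, a Las Vegas algorithm computes $V(S)$ and the Brocard angle in $O(n^2)$ expected time. For the diagram this is worst-case optimal.

**Theorem 3.** For $n$ rays and a line in general position, the worst-case complexity of the restriction of $V(S)$ to the line is $\Theta(n\alpha(n))$.

By Theorem 3, a single ray can carry $\Omega(n\alpha(n))$ vertices, so Theorem 1 does not follow from a bound for each ray. Instead we direct the edges by increasing distance and count the vertices that absorb edges. All but one kind are counted directly. For the last kind we compare with the diagrams obtained by deleting one site. This step uses Clarkson–Shor sampling [3] and a recurrence in the style of Tagansky [8] and of the proof of the zone theorem in [4].

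We use two standard facts about sequences on $n$ symbols with no immediate repetition. Such a sequence has length at most $2n-1$ if it has no subsequence $abab$, and length $O(n\alpha(n))$ if it has no subsequence $ababa$ [5, 7].

## 2. Local structure

Put $[u,v]=\operatorname{Im}(\bar uv)$, and write $a\prec b$ if $[u_a,u_b]>0$. This relation is not transitive, but $a\prec b$ and $b\prec a$ never both hold. Define
$$h_a(x,t)=[e^{it}u_a,\;x-p_a]=|x-p_a|\sin(d_a(x)-t).\tag{1}$$
This function is affine in $x$. In $t$ it is a *sinusoid*, meaning a linear combination of $\cos t$ and $\sin t$. The line $h_a(\cdot,t)=0$ contains the *beam* $\{d_a=t\}$ of $a$.

By the inscribed angle theorem, the set $B_{ab}=\{x\neq p_a,p_b: d_a(x)=d_b(x)\}$ is an open arc with ends $p_a$ and $p_b$. It lies on the circle $C_{ab}$ through $p_a$, $p_b$ and $\ell_a\cap\ell_b$; see [2].

Until Section 5.2 we assume the following generic conditions.

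- No two supporting lines are parallel, no three are concurrent, and no apex lies on the line of another site.
- The circle $C_{ab}$ contains no further apex or intersection of supporting lines, and is tangent to no supporting line.
- No point is equidistant from four sites. A point equidistant from three sites lies on no supporting line, and different triples give different values of the common distance.

The vertices of $V(S)$ are the apices, the *crossings* of two rays, and the proper and mixed vertices described below. An edge that is not on a ray is called *curved*.

**Curved edges.** Let $x_{ab}(t)$ be the solution of $h_a(x,t)=h_b(x,t)=0$. As $t$ increases, this point moves counterclockwise on $C_{ab}$. We direct every curved edge in this way, so the distance increases along it.

Suppose $a\prec b$ and $x\in B_{ab}$. The triple $x,p_a,p_b$ is positively oriented, so $B_{ab}$ is directed from $p_b$ to $p_a$. Moving from $x$ towards $p_a$ enters the disc bounded by $C_{ab}$, keeps $h_a=0$, and makes $h_b>0$. Thus, away from the rays, $d_a<d_b$ just inside $B_{ab}$ and $d_b<d_a$ just outside. We call $a$ the *inner* site and $b$ the *outer* site of the arc and of its edges.

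**Proper vertices.** A proper vertex $v$ has three nearest sites, at a common distance $t_0$, and three incident curved edges. The gradient of $d_a$ at $v$ is a positive multiple of $ie^{it_0}u_a$. So if the three directions positively span the plane, $v$ is a strict local maximum of $\min_s d_s$. All three edges are then incoming, and we call $v$ a *peak*.

Otherwise name the sites so that $a\prec c$ and $u_b=\lambda u_a+\mu u_c$ with $\lambda,\mu>0$. Then $a\prec b\prec c$, and we call $b$ the *middle* site. The function
$$\sigma(t)=h_b(x,t)-\lambda h_a(x,t)-\mu h_c(x,t)\tag{2}$$
is independent of $x$ and vanishes at $t_0$, so $\sigma(t)=\kappa\sin(t-t_0)$. Here $\kappa\neq0$, since otherwise $C_{ab}=C_{ac}$.

For $t$ near $t_0$, equations (1) and (2) show that $x_{ac}(t)$ is on the diagram exactly when $\sigma(t)\ge0$. Likewise $x_{ab}(t)$ and $x_{bc}(t)$ are on it exactly when $\sigma(t)\le0$. There are two cases.

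- If $\kappa>0$, then $v$ is a *merge*: edges $ab$ and $bc$ come in, and $ac$ goes out.
- If $\kappa<0$, then $v$ is a *fork*: edge $ac$ comes in, and $ab$ and $bc$ go out.

At a fork, exactly one outgoing edge has the same inner site as the incoming edge.

**Mixed vertices.** A mixed vertex $(v;a,b,k)$ is a point $v\in r_k\cap B_{ab}$, with $k\ne a,b$, at which $a$ and $b$ are nearest in $S-k$. We always list the inner site $a$ first. The left side of $r_k$ belongs to the region of $k$. Hence $v$ has one curved edge, which lies on the right of $r_k$. We call $v$ a *sink* if this edge is incoming and a *source* otherwise.

When discussing $r_k$, we choose coordinates so that $r_k=[0,\infty)$. Another site is *upper* or *lower* according as its apex is above or below the real axis. Let $v'$ be the second point of $C_{ab}$ on the axis. A counterclockwise circle crosses the axis upwards at its right intersection point, so $v$ is a sink exactly when $v'<v$.

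**Definition.** The mixed vertex $(v;a,b,k)$ is *hard* if $a$ and $b$ are lower, $0<v'<v$, and $r_a$ crosses $r_k$ to the right of $v$. It is *easy* if it is neither hard nor a source with two upper sites.

Thus a mixed vertex that is a sink, or that has a lower site, is easy or hard. At a hard vertex, $r_a$ points upwards, so
$$k\prec a\prec b.\tag{3}$$
The type of a proper or mixed vertex depends only on the point and its three defining sites.

## 3. Three direct counts

**Lemma 4.** There are at most $n^2$ peaks.

*Proof.* Consider an open cell of the arrangement of supporting lines. Every $d_a$ is monotone along every segment in the cell. Hence $\min_a d_a$ is quasiconcave on the cell and has at most one strict local maximum there. For $n\ge2$ there are at most $n^2$ cells. ∎

**Lemma 5.** There are at most $2n^2$ merges.

*Proof.* Consider a merge with sites $a,b,c$, middle site $b$ and distance $t_0$. Let $t_0<t<\min(t_0+\pi,2\pi)$. We first prove:

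> (∗) If $x$ lies on the segment $[x_{ab}(t),x_{bc}(t)]$ and $d_b(x)=t$, then $\min(d_a(x),d_c(x))\le t$.

Since $\sigma(t)>0$, equation (2) shows that $h_a(\cdot,t)$ and $h_c(\cdot,t)$ are nonpositive at both ends of the segment, and hence at $x$. On the other hand, $h_b(x,t_0)>0$ and $\sigma(t_0)=0$. So $h_e(x,t_0)>0$ for some $e\in\{a,c\}$. Therefore
$$\sin(d_e(x)-t_0)>0\ge\sin(d_e(x)-t),$$
which forces $d_e(x)\in(t_0,t]$. This proves (∗).

Fix $b$ and one of the intervals $(0,\pi]$, $(\pi,2\pi)$. Form a multigraph on $S-b$ with an edge $\{a,c\}$ for each merge that has middle site $b$ and distance in this interval. It suffices to show that this graph is a forest.

Suppose it has a cycle. Let $\{a,c\}$ be the edge of the cycle with the largest distance $t_0$, and take $t$ slightly smaller than $t_0$. Let $x$ be the midpoint of $[x_{ab}(t),x_{bc}(t)]$. It is close to the merge and satisfies $d_b(x)=t$. Since $\sigma(t)<0$, both $h_a(x,t)$ and $h_c(x,t)$ are positive. Thus $b$ is the unique nearest site of $x$.

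The rest of the cycle is a path from $a$ to $c$. Its edges $\{e,e'\}$ give segments $[x_{be}(t),x_{be'}(t)]$, all on the line $h_b(\cdot,t)=0$. Their union is connected and contains $x_{ab}(t)$ and $x_{bc}(t)$, so one of them contains $x$. This contradicts (∗). ∎

**Lemma 6.** Each ray $r_k$ carries at most $9n$ easy vertices.

*Proof.* Along $(0,\infty)$, the function $d_a$ increases if $a$ is upper and decreases if $a$ is lower. The only exception is a jump at $\tau_a=r_a\cap r_k$, if this crossing exists.

Extend each continuous piece of $d_a$ as a continuous argument, for as long as it stays nonnegative, allowing values above $2\pi$. Call the results *branches*. Each site has one *total* branch, defined on $(0,\infty)$. If $\tau_a$ exists, the site also has a *partial* branch vanishing at $\tau_a$. Its domain is $(0,\tau_a]$ for a lower site and $[\tau_a,\infty)$ for an upper site.

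The lower envelope of the branches is $E=\min_{a\ne k}d_a$. Branches of $a$ and $b$ meet only on $C_{ab}$, so they meet at most twice, and transversally. We sort the easy vertices $(v;a,b,k)$ into four types.

*Type 1: one site is upper and the other is lower.* Then $v$ is a strict local maximum of $E$. The crossings cut $r_k$ into at most $n$ intervals, and $E$ is quasiconcave on each. So there are at most $n$ such vertices.

*Type 2: both sites are upper or both are lower, and $v'$ is not on the part of $r_k$ uphill from $v$.* Here uphill is the direction in which the two branches increase. Both branches are defined on that whole part, and one stays strictly above the other. So $v$ is the last appearance of that branch on $E$ in the uphill direction. There are at most $2n$ such vertices.

At every remaining easy vertex, both sites are lower, $0<v'<v$, and the branch of $a$ is total. Since $a$ is inner, it is on $E$ just left of $v$, and $b$ is on $E$ just right of $v$.

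*Type 3: the branch of $b$ is also total.* Then $v$ is a breakpoint of the envelope of the total branches. That envelope has no subsequence $abab$, so there are at most $2n$ such vertices.

*Type 4: the branch of $b$ is partial.* Follow $E$ to the right from $v$, up to the first point $z$ after which $E$ is not given by a partial branch of a lower site. Different vertices $v$ give different points $z$.

The point $z$ is a crossing, a vertex of type 1, or a switch from a partial lower branch of some site $c$ to a total lower branch. In the last case, the branch of $c$ is the larger just right of $z$ and the smaller at $\tau_c$. The two branches therefore meet again to the right of $z$, so $z$ has type 2. Hence there are at most $n+n+2n$ vertices of type 4. ∎

## 4. Hard vertices

A *configuration* is a proper or mixed vertex $v$ of the diagram of three sites, together with those sites. Let $t$ be the common distance of its equidistant sites. A fourth site $s$ *conflicts* with the configuration if $d_s(v)<t$. For $R\subseteq S$, the configuration is a vertex of $V(R)$ exactly when $R$ contains its three sites and no conflicting site. Its *level* is the number of sites of $S$ that conflict with it.

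Call peaks, merges and easy vertices *cheap*. By Lemmas 4–6, every $V(R)$ has at most $12n^2$ cheap vertices. If each site is put into $R$ independently with probability $1/2$, a level-one configuration appears with probability $1/16$. Hence there are at most $192n^2$ cheap configurations of level one.

Let $H(S)$ and $H_1(S)$ count the hard configurations of levels zero and one.

**Lemma 7.** $2H(S)\le H_1(S)+800n^2$.

*Proof.* From each hard vertex $(v;a,b,k)$ of $V(S)$ we make two walks.

**Walk I: delete $b$.** Move right along $r_k$ from $v$. Stop at the first point $z$ that is a crossing of $V(S)$ or a mixed vertex of $V(S-b)$. Such a point exists because $r_a$ crosses $r_k$ to the right of $v$.

The circle $C_{ab}$ does not meet the axis to the right of $v$. So along the walk, $b$ is the nearest and $a$ the second nearest site of $S-k$. In particular, $v$ is the last vertex of $V(S)$ on $r_k$ before $z$. Thus $z$ and $k$ determine $v$, and at most $2\binom n2$ of these walks end at crossings.

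If $z$ is not a crossing, it is a level-one mixed configuration whose conflicting site is $b$. It involves the lower site $a$, so it is easy or hard. If it is hard, its inner site is the one that is nearer just left of $z$, namely $a$. By (3):

> (I) When Walk I ends at a hard configuration, inner site $\prec$ conflicting site.

**Walk II: delete $k$.** Let $K$ be the part of the closed disc bounded by $C_{ab}$ that lies on or above the axis. It is bounded by the chord $[v',v]\subset r_k$ and an arc $\gamma$. Both $p_a$ and $p_b$ are below the axis, so $\gamma\subset B_{ab}$.

Since $p_a\in C_{ab}$, the cap $K$ lies in the angle $v\,p_a\,v'$. Since $r_a$ crosses the axis to the right of $v$, the values of $d_a$ on $K$ form an interval $[t_0,t_1]\subset(0,\pi)$. Here $t_0=d_a(v)$ and $t_1=d_a(v')$. In particular $K\cap r_a=\emptyset$. We claim that
$$d_k<d_a\quad\text{on }K.\tag{4}$$

Write $u_k$ as a real linear combination of $u_a$ and $u_b$. As in (2), it follows that $t\mapsto h_k(x_{ab}(t),t)$ is a sinusoid. At any point $y$ of the chord, $h_k(y,t)=-y\sin t<0$ for $t\in[t_0,t_1]$. So the sinusoid is negative at $t_0$ and $t_1$. Since $t_1-t_0<\pi$, it is negative on all of $[t_0,t_1]$.

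A point $x\in K$ with $d_a(x)=t$ lies between $x_{ab}(t)$ and a point of the chord. As $h_k(\cdot,t)$ is affine, $h_k(x,t)<0$. Together with $d_k(x)\in[0,\pi)$, this gives $d_k(x)<t$ and proves (4).

In $V(S-k)$, the point $v$ is interior to a curved edge. Follow this edge forwards, into $K$. At each fork take the outgoing edge with inner site $a$. Stop at the first point $z$ that is on the axis or is a vertex other than a fork. The distance increases along the walk, so the walk ends.

Before $z$ we have $d_a\le d_b$, whereas $d_b<d_a$ just outside $\gamma$. Hence the walk stays in $K$.

A fork has only one incoming edge. Therefore, given $k$, $z$ and the last edge, we can retrace the walk uniquely back to the axis and recover $v$. There are two cases.

- Suppose $z$ is on the axis. Then it is a source of $V(S)$ on $r_k$ with the lower site $a$, so it is easy. At most $9n^2$ walks end in this way.
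- Suppose $z$ is off the axis. An edge with inner site $a$ can end at an apex only at $p_a$, and at a crossing only on $r_a$. Neither is possible in $K$. So $z$ is a peak, a merge or a sink of $V(S-k)$. By (4), it has level one and its conflicting site is $k$.

In the second case, a cheap $z$ is reached by at most three of these walks, and a hard $z$ by at most one. If $z$ is hard, its inner site is $a$. By (3):

> (II) When Walk II ends at a hard configuration, conflicting site $\prec$ inner site.

**Counting.** Conditions (I) and (II) exclude each other. So each hard configuration of level one is reached by at most one of the $2H(S)$ walks. The number of other walks is at most $n^2+9n^2+4\cdot192n^2\le800n^2$. ∎

**Lemma 8.** $H(S)\le1200n^2$.

*Proof.* A level-zero configuration is a vertex of $V(S-s)$ for exactly $n-3$ sites $s$, and a level-one configuration for exactly one. By Lemma 7,
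$$\sum_{s\in S}H(S-s)=(n-3)H(S)+H_1(S)\ge(n-1)H(S)-800n^2 .$$
Let $\eta(n)$ be the maximum of $H$ over sets of $n$ sites. For $n\ge3$ we get
$$\frac{\eta(n)}{n}\le\frac{\eta(n-1)}{n-1}+\frac{800n}{n-1}\le\frac{\eta(n-1)}{n-1}+1200 .$$
Since $\eta(2)=0$, the lemma follows. ∎

## 5. Proof of Theorem 1

### 5.1 General position

In the directed graph of curved edges, out-degree minus in-degree sums to zero. This difference is $+1$ at forks and sources, $-1$ at merges and sinks, and $-3$ at peaks. It is at least $-1$ at an apex or a crossing, because only one bisector appears near such a point. Therefore
$$\#\text{forks}+\#\text{sources}\le3\,\#\text{peaks}+\#\text{merges}+\#\text{sinks}+n+\tbinom n2 .$$
Every sink is easy or hard, so the right side is $O(n^2)$ by Lemmas 4–6 and 8. Thus there are $O(n^2)$ vertices. Their degrees are bounded, so there are also $O(n^2)$ edges and faces.

### 5.2 Arbitrary distinct rays

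Now a curved edge is a maximal open arc, possibly straight, that avoids the rays and along which the set of nearest sites is constant and has size at least two. It suffices to count these edges, since each ray contains only $O(n)$ apices and crossings.

*Edges ending at an apex $p$.* Cut a tiny circle around $p$ into three equal arcs. Each ray and each $B_{ab}$ meets such an arc at most once. On the arc, each $d_a$ thus splits into at most two continuous pieces, each reaching an end of the arc. The envelope of the pieces reaching a given end has no subsequence $abab$, so it has linear size. The minimum of the two envelopes also has linear size. Hence $O(n)$ curved edges end at $p$.

*Other edges.* Choose an interior point $x_e$ on each remaining edge $e\subset B_{ab}$. Work on the Riemann sphere, and call an end of $e$ *exceptional* if it is $\infty$ or the crossing of $r_a$ and $r_b$. At most one end of $e$ is exceptional.

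Choose a non-exceptional end $v$. There is a non-apex point $y_e\in B_{ab}$, at or just beyond $v$, where a third site is strictly nearer than $a$ and $b$:

- If $v$ lies on a ray, take $y_e=v$.
- Otherwise some site $c$ is nearest at $v$ but not along $e$. The circles or lines $C_{ac}$ and $C_{ab}$ are distinct and share $v$ and $p_a$. So they cross transversally at $v$, and $c$ is nearer just beyond $v$.

Rotate all rays clockwise by the same tiny angle. This preserves every $B_{ab}$ and all comparisons of distances at the points $x_e$ and $y_e$. Afterwards, none of these points lies on a ray. Now apply a much smaller generic perturbation.

The nearest sites on the two sides of $e$ differ, so some curved edge $e'$ of the perturbed diagram passes near $x_e$. The two sites of $e'$ were nearest along $e$. Suppose three old edges are assigned the same $e'$. They lie on one arc $B_{ab}$, and $e'$ passes near $y_e$ for the middle one, $e$. This is impossible, because a third site is nearer there.

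So the number of these old edges is at most twice the number of curved edges of a generic diagram. ∎

## 6. Proof of Theorem 2

We use the usual real RAM, with constant-time operations on algebraic curves of constant degree.

**Cells.** Let $R\subseteq S$. Describe each face of a site $a$ in $V(R)$ by the polar coordinates $(t,\rho)=(d_a(x),|x-p_a|)$ in the rectangle $[0,2\pi]\times[0,\infty]$. Its edges, other than those on $r_a$, lie on circles through $p_a$ or on lines missing $p_a$. They are therefore graphs of functions of $t$.

Take the vertical decomposition of each face in these coordinates. That is, draw *walls* of constant $t$ from all vertices with $0<t<2\pi$, including the ends of edges at $\rho=0$ and $\rho=\infty$. As part of general position, we assume that these vertices of a face have distinct values of $t$.

By Theorem 1, the resulting set $T(R)$ has $O(|R|^2)$ open cells. Each cell has constant complexity, is defined by $O(1)$ sites, and has $O(1)$ neighbours across walls.

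Let $W_{a,s}$ be the region of $s$ in $V(\{a,s\})$. A site $s$ *conflicts* with a cell $\Delta$ of $a$ if $W_{a,s}$ meets $\Delta$. Let $L(\Delta)\subseteq S$ be the list of conflicting sites, and put $n_\Delta=1+|L(\Delta)|$.

A cell belongs to $T(R)$ exactly when $R$ contains its defining sites and no conflicting site. So the Clarkson–Shor moment bound [3] applies: for a uniformly random $q$-subset $R$ and every fixed $j$,
$$\mathbb E\sum_{\Delta\in T(R)}n_\Delta^{\,j}=O\!\left(q^2(n/q)^j\right).\tag{5}$$

**The algorithm.** Order the sites randomly, start with the first three, and double the prefix in each round. A round starts from $T(R)$ and its conflict lists, with $|R|=q$. It computes the same data for the prefix $R'$ of size $\min(2q,n)$.

Put $m_\Delta=1+|L(\Delta)\cap R'|$. Applying (5) within $R'$ gives
$$\mathbb E\sum_{\Delta\in T(R)}m_\Delta^{\,j}=O(q^2).\tag{6}$$

*Step 1: construct $V(R')$.* Inside $\Delta$, only its owner and the sites of $L(\Delta)\cap R'$ matter. Compute their diagram in $\Delta$ by brute force. Glue the pieces by merging the sorted lists of endpoints along cell boundaries, and erase the obsolete boundaries. By (6), this takes $O(q^2)$ expected time.

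*Step 2: construct $T(R')$.* Consider a face of $a$ near a boundary point off $r_a$ that is not an apex. Locally, each relevant $W_{a,s}$ occupies one side of a single curve transversal to the beams of $a$. So the face locally meets each beam in an interval. Consequently, as $t$ varies, cross-sections of a face split or join only at apices of other sites. There are at most $|R'|$ such vertices in the whole diagram.

Draw the walls at these apices first. An end of such a wall is found in $O(q)$ time by intersecting the beam with all the sets $W_{a,s}$. Unless it is at $\rho=0$ or $\rho=\infty$, it lies on $B_{ac}\cup r_c$ for a known site $c$. Only $O(q)$ edges of the region of $a$ lie on these two curves, because each third site contributes $O(1)$ endpoints. After bucketing the edges by the pair $(a,c)$, we find the edge that is hit by scanning its bucket.

Every resulting piece is bounded by two $t$-monotone chains. Merging the chains yields its remaining walls in linear time. Step 2 takes $O(q^2)$ time in total.

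*Step 3: construct the conflict lists.* Let $s\notin R'$, and let $\varphi$ be a face of $a$ in $V(R')$. The closure of every component of $\varphi\cap W_{a,s}$ meets the boundary of $\varphi$. Otherwise the component would be a whole face of $V(\{a,s\})$ with closure disjoint from $r_a$. No such face exists. If the two rays are disjoint, both faces border $r_a$. If they cross, every face is incident to the crossing.

It therefore suffices to find starting cells along the edges. From them we search across walls, continuing only through cells in conflict with $s$.

Cut each side of each edge of $V(R')$ into *fragments*, according to the old cell that contains that side. Step 1 provides the fragments, and an old cell $\Delta$ contains $O(m_\Delta^3)$ of them. For a fragment $f$, let $\Delta(f)$ be its old cell. Store the $w_f$ new cells along $f$ in a sorted array. By Theorem 1 and (6), $\mathbb E\sum_f w_f=O(q^2)$.

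Adding sites only lowers the envelope. So only sites $s\in L(\Delta(f))$ need starting cells on $f$. For each such $s\notin R'$, compute the $O(1)$ subarcs or points of $f$ that $W_{a,s}$ touches from the given side, where $a$ owns that side. Locate one point of each by binary search. All cells along such a subarc conflict with $s$, and consecutive ones share a wall. Hence the searches from these starting cells find every conflict.

The searches take time proportional to the number of starting cells plus the total size of the new lists. By (5), the lists have expected total size $O(nq)$. By Cauchy–Schwarz, the expected cost of finding the starting cells is at most a constant times
$$\mathbb E\sum_f n_{\Delta(f)}\log(1+w_f)\le\Big(\mathbb E\sum_f n_{\Delta(f)}^2\Big)^{1/2}\Big(\mathbb E\sum_f\log^2(1+w_f)\Big)^{1/2}.$$
The second factor is $O(q)$. The first is $O(n)$, because (5) and (6) give
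$$\mathbb E\sum_\Delta m_\Delta^3n_\Delta^2\le\Big(\mathbb E\sum_\Delta m_\Delta^6\Big)^{1/2}\Big(\mathbb E\sum_\Delta n_\Delta^4\Big)^{1/2}=O(n^2).$$

A round thus costs $O(nq)$ in expectation, and the sum over all rounds is $O(n^2)$. The Brocard angle is the largest upper endpoint of the $t$-range of a cell of $T(S)$. ∎

## 7. Proof of Theorem 3

Take the line to be the real axis.

**Upper bound.** Define branches on the whole axis as in Lemma 6. The branches of upper sites all extend to $+\infty$, and any two meet at most twice. So their envelope has no subsequence $ababa$ and has size $O(n\alpha(n))$. The same holds for lower sites. Between consecutive breakpoints, one envelope increases and the other decreases, so they cross at most once there.

**Lower bound.** Let $w>0$, $\beta\ge0$ and $\tau\in\mathbb R$. Put $\zeta=-w(\beta+i)/(1+\beta^2)$, and take the ray from $\tau-\zeta$ through $\tau$. Its distance $d(x)$ exceeds $\pi$ for $x<\tau$. For $x>\tau$ it lies in $(0,\pi)$, and
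$$\cot d(x)=\frac{w}{x-\tau}-\beta.\tag{7}$$
So it suffices to find $n$ functions of the form (7), each defined for $x>\tau$, whose upper envelope has $\Omega(n\alpha(n))$ transversal breakpoints. We call $w$ the *weight* and $\tau$ the *pole*.

The recursion below follows the constructions for segments by Wiernik and Sharir [9] and by Shor (see [7, Chapter 4]). Condition (b) is what lets it work for the family (7).

For $0<\varepsilon<1/2$, a *$(k,m,\varepsilon)$-system* is a set of $N$ functions of the form (7) with the following properties. Each pole is shared by exactly $m$ functions, which form a *fan*, and:

**(a)** The weights $w_1>\dots>w_m$ in each fan lie in $(1-\varepsilon,1+\varepsilon)$ and satisfy $w_j-w_{j+1}<\varepsilon(w_{j+1}-w_{j+2})$.

**(b)** The upper envelope $G$ has at least $kN/2$ *good* breakpoints. A breakpoint $x$ is good if it is not a pole, exactly two functions attain $G(x)$, they cross transversally, and $G(x)>(1-\varepsilon)/(x-\tau)$ for the nearest pole $\tau<x$.

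For $k,m\ge1$, define
$$F(0,m)=1,\qquad F(k,0)=2,\qquad F(k,m)=F(k,m-1)\cdot F\big(k-1,F(k,m-1)\big).$$

**Lemma 9.** For all $k\ge0$, $m\ge1$ and $0<\varepsilon<1/2$, there is a $(k,m,\varepsilon)$-system with $F(k,m)$ fans.

*Proof.* We use double induction. For $k=0$, take one fan satisfying (a). Now let $k\ge1$ and $f=F(k,m-1)\ge2$.

*The local family.* If $m=1$, it is empty, and we put $\tau_1=0$ and $\tau_2=1$.

If $m\ge2$, take a $(k,m-1,\varepsilon^2/100)$-system with poles $\tau_1<\dots<\tau_f$. Multiply all its functions by $1+\varepsilon/2$, and subtract a small common positive constant. The weights now lie in $(1+\varepsilon/3,1+\varepsilon)$ and differ by less than $\varepsilon^2/40$. At each good breakpoint $y$, the envelope exceeds $(1+\varepsilon/3)/(y-\tau_j)$ for every $\tau_j<y$.

In both cases, choose $Y>\tau_f$ so that all local functions are negative on $[Y,\infty)$.

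*The global family.* Take a $(k-1,f,\varepsilon^*)$-system with $F^*=F(k-1,f)$ fans, where $\varepsilon^*<\varepsilon/10$ is chosen as follows. If a fan has weights $w_1>\dots>w_f$, the lines $y\mapsto(y-\tau_j)/w_j$ have increasing slopes. Consecutive lines meet at
$$y_j=\tau_j+\frac{w_j(\tau_{j+1}-\tau_j)}{w_j-w_{j+1}} .$$
By (a), if $\varepsilon^*$ is small enough in terms of $Y$ and the $\tau_j$, then $y_1>\dots>y_{f-1}>Y$. The upper envelope of the functions $w_j/(y-\tau_j)$ then has $f-1$ transversal breakpoints beyond $Y$.

*Combining the families.* Let $\delta>0$ be small. For each global fan, with pole $\xi$, do two things.

- Move the pole of its $j$th function to $\xi+\delta\tau_j$.
- Add the copy $x\mapsto\delta^{-1}g((x-\xi)/\delta)$ of each local function $g$. The copy has the form (7) and the same weight as $g$.

We obtain $fF^*$ fans of size $m$. If $m\ge2$, the global weight in each fan is the smallest, by a gap of more than $\varepsilon/5$. So (a) holds.

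For small $\delta$, there are three disjoint groups of good breakpoints.

1. The good global breakpoints persist. They are away from the poles and have positive values, while all local copies defined there are negative.
2. The good breakpoints of each local copy persist. To see this, put $x=\xi+\delta y$ and multiply values by $\delta$. As $\delta\to0$, the functions of the global fan at $\xi$ tend to $w_j/(y-\tau_j)$, with $w_j<1+\varepsilon/3$. Earlier global functions tend to $0$, earlier local copies are negative, and later functions are not yet defined.
3. In the same coordinates, each global fan yields $f-1$ new breakpoints near $y_1,\dots,y_{f-1}$, where its local copy is negative. They are good because $w_f>1-\varepsilon$.

Since $f-1\ge f/2$, their total number is at least
$$F^*\left(\frac{(k-1)f}{2}+\frac{k(m-1)f}{2}+f-1\right)\ge\frac{k\,mfF^*}{2}.$$
This proves (b). ∎

The recurrence for $F$ is the standard one from the Hart–Sharir lower bound. It satisfies $F(k,m)\le A_{k+1}(m+3)$, where $A_k$ is the $k$th function of the Ackermann hierarchy [7, Chapter 2]. Hence, for large $n$, some $k\ge\alpha(n)-O(1)$ has $F(k,1)\le n$.

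Take a $(k,1,1/4)$-system and subtract a small positive constant, so that its functions are eventually negative. Place $\lfloor n/F(k,1)\rfloor$ copies far apart, and fill up to $n$ functions using poles farther to the right. The envelope has at least $kn/4$ transversal breakpoints. They survive a perturbation of the rays into general position. This proves Theorem 3. ∎

Adding one more ray along the axis, starting to the left of all poles, turns these breakpoints into $\Omega(n\alpha(n))$ mixed vertices on a single ray.
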